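# Dispersive superradiance from a draining vortex beyond the WKB approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surface waves on a draining vortex obey a nonlocal equation, and present criteria for their superradiant amplification rest on the WKB approximation. We reduce this equation exactly to an ordinary differential system in the wavenumber and obtain a necessary and sufficient condition for amplification at any depth. In deep water we find the low-frequency gain in closed form for every non-zero azimuthal number. Co-rotating waves are amplified at every non-zero circulation, so the minimum circulation predicted by turning-point theory does not exist. We then determine the edge of the superradiant band for slow and for rapid rotation. In the first case it is set by an explicit effective horizon radius. In the second it lies just below the light-ring frequency, and the deep-water gain saturates at exactly one third.

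## I. Motivation

Long waves on a draining vortex behave like a scalar field around a rotating black hole [1]. A mode of frequency $\omega$ and azimuthal number $m$ is amplified when $\omega<mC/r_h^2$, where $C$ is the circulation and $r_h$ the horizon radius [2]. The low-frequency gain is known analytically, as it is for the Kerr metric [3,4]. The experiment that detected the effect [5], however, used strongly dispersive waves, for which there is no sharp horizon.

Patrick and Weinfurtner [6] treated this regime by joining WKB modes across real turning points. In deep water they found that amplification requires $\omega$ to lie below a critical frequency $\omega_\star$. Within their approximation it is guaranteed when
$$\omega<\min(\omega_\star,\omega_{\rm LR}),\tag{1}$$
where $\omega_{\rm LR}$ is the light-ring frequency of Ref. [7]. Their $\omega_\star$ is positive only if $C/D>2^{3/2}$, with $D$ the drain rate, so slower vortices should not superradiate.

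Related WKB methods have been applied to counter-rotating modes [8], Bogoliubov dispersion [9] and the black hole bomb [10,11]. A minimum circulation appears again for capillary-gravity waves [10]. Earlier work considered simplified dispersive models [12]. We know of no result for gravity waves on the vortex that retains the full dispersion relation and avoids the WKB approximation. Such results are needed because experiments probe $|m|=1,2$, where an expansion in $1/|m|$ is uncontrolled.

## II. Methodology

Dispersion is algebraic in wavenumber space, but advection usually becomes an integral operator there. Flows with a linear velocity profile are an exception, which has been exploited for the Hawking effect [13,14]. Our starting point is that the draining vortex is another exception. Its advection operator is $r^{-2}$ times a dilation generator, and a suitable Hankel transform turns the wave equation into a differential system.

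Waves at spatial infinity appear at a singular point of this system. We separate them by analytic continuation, in the manner of Damour and Ruffini [15]. A conserved current then expresses the gain through an initial value problem, which we solve in three limits. The azimuthal number is never assumed large.

## III. Overview

The exact gain is given in Eq. (14) and the resulting superradiance condition in Eq. (15). We draw three consequences.

1. In deep water the low-frequency gain is Eq. (18). It has the sign of $mC$, so $\omega<\omega_\star$ is not necessary for amplification.
2. For slow rotation the condition becomes $\omega<mC/r_{|m|}^2$, with $r_{|m|}$ given by Eq. (21).
3. For rapid rotation, at any fixed depth, the spectrum is Eq. (29). In deep water it has a plateau at $|\mathcal R|^2=4/3$ and crosses unity slightly below $\omega_{\rm LR}$.

## IV. The system

We use the same model as Ref. [6]:
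$$(\partial_t+\mathbf v\cdot\nabla)^2\phi+F(-i\nabla)\phi=0,\qquad \mathbf v=\frac{-D\,\mathbf e_r+C\,\mathbf e_\theta}{r},\tag{2}$$
with $F(k)=\Omega(k)^2=gk\tanh(hk)$. Deep water means $h=\infty$. Lengths are measured in units of $(D^2/g)^{1/3}$ and times in units of $(D/g^2)^{1/3}$, so that $D=g=1$.

For a mode $e^{im\theta-i\omega t}$ with $\omega>0$ and $m\neq0$, define
$$\ell=|m|,\qquad \beta=mC,\qquad \mu=\sqrt{\ell^2+\beta^2}.$$
For co-rotating modes the frequencies in Eq. (1) are
$$\omega_\star=\frac{C-2^{3/2}}{3\cdot2^{2/3}}\,\ell^{1/3},\qquad \omega_{\rm LR}^3=\frac{27}{128}(\mu+\beta).\tag{3}$$

Far from the vortex the long waves have $\Omega(k_0)=\omega$. Including the Doppler shift due to the inflow,
$$\phi\simeq r^{-1/2+i\eta}\left(A_{\rm in}e^{-ik_0r}+A_{\rm out}e^{ik_0r}\right),\qquad \eta=\frac{k_0}{\Omega'(k_0)}.\tag{4}$$
The reflection coefficient is $\mathcal R=A_{\rm out}/A_{\rm in}$, and the gain is $|\mathcal R|^2-1$.

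There are also two in-going short waves, called u and d in Ref. [6]. As in that work, we do not send them in. At the drain we require only that $\phi$ and its material derivative remain bounded.

## V. The wavenumber representation

### A. Exact reduction

Let $\psi(r)$ be the column vector formed by $\phi$ and its material derivative. Equation (2) reads
$$-r^{-2}(r\partial_r-i\beta)\psi=(M+i\omega)\psi,\qquad M=\begin{pmatrix}0&1\\-F&0\end{pmatrix}.$$
We introduce the absolutely convergent transform
$$Y(k)=\int_0^\infty\psi(r)J_\ell(kr)\,\frac{dr}{r},\tag{5}$$
and denote $k\,d/dk$ by a dot.

By Bessel's equation, the ordinary Hankel transform of $\psi$ is the distribution $-k^{-2}(\ddot Y-\ell^2Y)$, on which $F$ acts by multiplication. Integration by parts shows that the left side of the wave equation has Hankel transform $\dot Y+i\beta Y$. Hence
$$(M(k)+i\omega)(\ddot Y-\ell^2Y)+k^2(\dot Y+i\beta Y)=0.\tag{6}$$
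With $G=(M+i\omega)^{-1}=(M-i\omega)/(\omega^2-F)$, this is equivalent to
$$\dot Y=-i\beta Y+\mu X,\qquad \dot X=\mu Y+i\beta X-k^2GX.\tag{7}$$

For any two-vector $P$, define its positive- and negative-norm components and the associated product:
$$P_\pm=\frac{\Omega P_1\pm iP_2}{\sqrt{2\Omega}},\qquad \langle P,Q\rangle=i(\bar P_1Q_2-\bar P_2Q_1)=\bar P_+Q_+-\bar P_-Q_-.\tag{8}$$
In these components,
$$\begin{aligned}\dot Y_\pm&=-i\beta Y_\pm+\mu X_\pm+\frac{\dot\Omega}{2\Omega}Y_\mp,\\ \dot X_\pm&=\mu Y_\pm+i\Big(\beta+\frac{k^2}{\omega\mp\Omega}\Big)X_\pm+\frac{\dot\Omega}{2\Omega}X_\mp.\end{aligned}\tag{9}$$

### B. Boundary conditions

**At $k=0$** the exponents are $\pm\ell$, each occurring twice. Since the integral (5) vanishes as $k\to0$, we keep the *regular* solutions $Y\simeq k^\ell y$, with $y\in\mathbb C^2$.

**At $k=k_0$** the system has a simple pole with exponents $0,0,0,-i\eta$. On either side, a solution is the sum of an analytic part, for which $X_+(k_0)=0$, and a singular part with
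$$X_+\simeq c_\gtrless|k-k_0|^{-i\eta},\qquad k\gtrless k_0.$$
Equation (6) holds across $k_0$ precisely when $Y$ and $X_-$ are continuous, that is, when the analytic parts agree.

Inserting Eq. (4) into Eq. (5) shows that the singular part of $X$ comes from
$$\int^\infty r^{i\eta-1}e^{\mp i(k-k_0)r}dr=\Gamma(i\eta)[\pm i(k-k_0)]^{-i\eta}+\text{analytic terms}.$$
After absorbing phases and a common factor into the amplitudes,
$$c_\gtrless=e^{\pm\pi\eta/2}A_{\rm out}+e^{\mp\pi\eta/2}A_{\rm in}.\tag{10}$$

**At $k=\infty$** the deep-water system has an irregular singularity of rank three in $\sqrt k$. Its leading matrix on $(X_+,X_-,Y_+,Y_-)$ is proportional to ${\rm diag}(-i,i,0,0)$, independently of $\omega$ and $\beta$.

We use the following theorem [17]. At a singularity of rank $q$, blocks with distinct leading eigenvalues can be decoupled in any sector of opening less than $\pi/q$. The decoupling transformation has an asymptotic power series, and is analytic and locally uniform in the parameters.

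The decoupled system has two solutions with $X_\pm\simeq e^{i\Theta_\pm}$, whose other components are smaller by $O(k^{-3/2})$. Here
$$\Theta_\pm=\mp\tfrac23k^{3/2}-\omega k\mp2\omega^2k^{1/2}+(\beta-\omega^3)\ln k.$$
The remaining block is $\dot Y=[-i\beta+O(1/k)]Y$. Every solution is therefore specified by the limits along the real axis
$$d_\pm=\lim e^{-i\Theta_\pm}X_\pm,\qquad Y^\infty=\lim k^{i\beta}Y.\tag{11}$$
Finite depth adds only exponentially small terms on that axis.

The phases $\Theta_\pm$ correspond to waves at the radii where $\omega\pm k/r\simeq\pm\Omega$, which are the u and d modes. The vector $Y^\infty$ represents the field $\psi\propto r^{i\beta}$ at the drain. The scattering solution is thus the regular solution that satisfies Eq. (10) and has $d_\pm=0$.

### C. Superradiance condition

The matrix $G$ is anti-Hermitian with respect to the product (8). For any two solutions of Eq. (7), the current $\langle X,X'\rangle-\langle Y,Y'\rangle$ is therefore constant on each side of $k_0$. For regular solutions it vanishes below $k_0$. Equating its jump at $k_0$ to its value at infinity gives
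$$\bar c_>c_>'-\bar c_<c_<'=\bar d_+d_+'-\bar d_-d_-'-\langle Y^\infty,Y'^\infty\rangle.\tag{12}$$

We now choose two regular solutions, with no condition at infinity. The first, $v$, is a non-zero solution with $c_<=0$, continued analytically through $k_0$. The second, $w$, is any independent one, continued above $k_0$ in the complex plane. Writing $c$ for its coefficient $c_<$, it has $c_>=e^{-\pi\eta}c$. Define
$$N=\langle Y_v^\infty,Y_v^\infty\rangle=|d_+^v|^2-|d_-^v|^2,\qquad \Delta=\det(Y_v^\infty,Y_w^\infty),\tag{13}$$
where the second form of $N$ follows from Eq. (12).

Pair the scattering solution with $v$, with $w$ and with itself. Equations (10) and (12) give
$$\begin{aligned}\langle Y_v^\infty,Y^\infty\rangle&=0,\\ \langle Y_w^\infty,Y^\infty\rangle&=2e^{-\pi\eta/2}\sinh(\pi\eta)\,\bar c\,A_{\rm in},\\ \langle Y^\infty,Y^\infty\rangle&=-2\sinh(\pi\eta)\left(|A_{\rm out}|^2-|A_{\rm in}|^2\right).\end{aligned}$$

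Suppose $\Delta\ne0$. If $A_{\rm in}=0$, the first two relations force $Y^\infty=0$, and the whole solution vanishes. The three conditions prescribing $(d_+,d_-,A_{\rm in})$ therefore fix the three unknowns $(y,c_>)$ uniquely.

The first relation says that $Y^\infty=\tau\,\overline{Y_v^\infty}$ for some number $\tau$. The left side of the second then has modulus $|\tau\Delta|$, and that of the third equals $-|\tau|^2N$. Eliminating $\tau$,
$$\boxed{\;|\mathcal R|^2-1=\left(1-e^{-2\pi\eta}\right)\frac{|c|^2N}{|\Delta|^2}.\;}\tag{14}$$
If $c=0$ the wave is totally reflected. Otherwise,
$$|\mathcal R|>1\iff N>0\iff |d^v_+|>|d^v_-|.\tag{15}$$

No approximation has been made. The sign of the gain is decided by the one solution that is smooth at all positive wavenumbers. The only excluded case is $\Delta=0$.

## VI. Deep water

### A. Low frequencies

Here $k_0=\omega^2$ and $\eta=2\omega^3$. We let $\omega\to0$ with $\ell$ fixed and $\beta$ bounded.

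For $|k|\le2k_0$, use the components (8) with $\Omega$ frozen at $\omega$. Then $k^2G$ is $(1-k/k_0)^{-1}$ times an analytic matrix of size $O(\omega^3)$. In the variable $k/k_0$, the Frobenius series at $0$ and at $k_0$ differ by $O(\omega^3)$ from those with $G=0$. A regular solution therefore has
$$|c_<|=\omega^{2\ell}\big|y_++O(\omega^3)(|y_+|+|y_-|)\big|.$$
Thus $v$ has $y=(1,i\omega+O(\omega^4))$. Taking $y=(0,1)$ for $w$ gives $|c|^2=\tfrac12\omega^{4\ell-1}[1+O(\omega^3)]$.

Next we carry $v$ and $w$ to any fixed $k$, passing above $k_0$ on a semicircle of radius $k_0/2$. The vector $k^{-\ell}(X,Y)$ obeys a Volterra equation whose kernel is a bounded matrix times
$$kG=(i\omega-M)\Big(1+\frac{\omega^2}{k-\omega^2}\Big).$$
The modulus of the last fraction integrates to $O(\omega^2|\ln\omega|)$ along the path. By Gronwall's inequality, we may drop it with an error of that order. This leaves
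$$\ddot Y-\ell^2Y=k(M-i\omega)(\dot Y+i\beta Y).\tag{16}$$

The map from data at fixed $k$ to the limits (11) is analytic in $\omega$ and $\beta$. Hence
$$N=N_0(\beta)+\omega N_1(\beta)+O(\omega^2|\ln\omega|),\qquad \Delta=\Delta_0(\beta)+O(\omega),$$
with analytic coefficients. Equation (14) becomes
$$|\mathcal R|^2-1=2\pi\omega^{4\ell+2}\frac{N}{|\Delta|^2}\,[1+O(\omega^3)].\tag{17}$$

### B. Reflection coefficient

At $\omega=0$, Eq. (16) is hypergeometric. Appendix A evaluates $N_0$ and $\Delta_0$, and shows that $\Delta_0$ never vanishes. With $\lambda=\ell/3$ and $a=(\ell+i\beta)/3$, the result is
$$\boxed{\;|\mathcal R|^2-1=\omega^{4\ell+2}\Big[\mathcal A_\ell(\beta)\sinh\frac{2\pi\beta}{3}+O(\omega)\Big],\;}\tag{18}$$
$$\mathcal A_\ell(\beta)=2\cdot3^{(1-4\ell)/3}\left|\frac{\Gamma(\frac23)\,\Gamma(a+\frac13)\,\Gamma(a+1)}{\Gamma(2\lambda+\frac13)\,\Gamma(2\lambda+1)}\right|^2.$$
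For $m=1$, the reflection formula for $\Gamma$ reduces this to
$$|\mathcal R|^2-1=\frac{2\pi^2}{3}\,\frac{(1+C^2)\sinh(2\pi C/3)}{1+2\cosh(2\pi C/3)}\,\omega^6+O(\omega^7).\tag{19}$$

Since $\mathcal A_\ell>0$, every co-rotating mode is amplified at sufficiently low frequency, and every counter-rotating mode is attenuated. This includes the whole range $0<C\le2^{3/2}$, where $\omega_\star\le0$. At fixed $\omega$ the data in Eq. (14) are continuous as $h\to\infty$, so the amplification persists at large finite depth.

The disagreement with Eq. (1) has a simple origin. Excluding an incident negative-norm wave does not prevent negative norm from being created in the flow and lost down the drain. This conversion needs no real turning point, so it lies outside the approximation of Ref. [6].

### C. Slowly rotating flow

When $\beta$ is also small, the term $\omega N_1$ competes with $N_0$. Appendix B evaluates $N_1(0)$ and gives, as $(\omega,\beta)\to0$,
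$$|\mathcal R|^2-1=\frac{2\pi}{3}\mathcal A_\ell(0)\,\omega^{4\ell+2}\left[\beta-r_\ell^2\,\omega+o(|\beta|+\omega)\right].\tag{20}$$
In terms of $\varrho(x)=\Gamma(x+\frac13)/\Gamma(x+\frac23)$,
$$r_\ell^2=\frac{3^{7/6}}{\pi}\Sigma_\ell,\qquad \Sigma_\ell=\lim_{n\to\infty}\Big[\tfrac32n^{2/3}-\sum_{j=1}^nt_j\Big],\qquad t_j=\frac{\varrho(j)\,\varrho(j+2\lambda)}{\varrho(j+\lambda)}.\tag{21}$$

The limit exists because $t_j=j^{-1/3}+O(j^{-4/3})$. It is positive because $\varrho$ decreases, so that
$$\sum_{j=1}^n t_j<\sum_{j=1}^n\varrho(j)=\frac32\,\frac{\Gamma(n+\frac43)}{\Gamma(n+\frac23)}-\frac{\varrho(0)}2$$
and $\Sigma_\ell\ge\varrho(0)/2$. For $\ell=2$ the sum itself telescopes:
$$\sum_{j=1}^nt_j=\frac32\,\frac{\Gamma(n+\frac43)\Gamma(n+\frac73)}{n!\,(n+1)!}-2\Gamma(\tfrac43)^2.$$
This gives $\Sigma_2=2\Gamma(\frac43)^2$ and $r_2^2\approx1.83$.

To leading order in $C$, the low-frequency superradiant band is therefore
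$$\boxed{\;0<\omega<\frac{mC}{r_\ell^2}.\;}\tag{22}$$
The black hole form of the condition survives without a horizon, but each azimuthal number has its own effective radius.

## VII. Rapidly rotating flow

Now fix $m>0$ and any depth $0<h\le\infty$. Let $\beta\to\infty$ with $\nu=\omega\beta^{-1/3}$ in a compact subset of $(0,\infty)$. The light ring corresponds to $\nu\to3/4$.

Here $k_0\sim\beta^{2/3}$ and $\eta\sim\beta$. Equation (10) then gives $|\mathcal R|=|c_>/c_<|$ up to exponentially small terms. We divide the $k$ axis into three ranges, using a large constant $K$ that is sent to infinity after $\beta$.

### A. The corotation layer

Let $r_c=\sqrt{\beta/\omega}$ be the corotation radius. For $k\le K$, expanding $G$ in Eq. (6) gives
$$Y''+\frac{Y'}k+\Big(r_c^2-\frac{\ell^2}{k^2}\Big)Y=-\frac{ir_c}{\nu^{3/2}}MY+O(1)Y+O(r_c^{-1})Y'.\tag{23}$$
The Green function of the Bessel operator is of order $1/r_c$. On an interval $[0,\epsilon]$ the regular solution is therefore $J_\ell(kr_c)$ times a constant vector, with an error $O(\epsilon)$ relative to its envelope.

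On $[\epsilon,K]$ we vary the coefficients of the two Hankel functions. The terms that mix them oscillate as $e^{\pm2ikr_c}$ and integrate to $O(1/r_c)$. Letting $\beta\to\infty$ and then $\epsilon\to0$, we obtain
$$Y\simeq H^{(1)}_\ell(kr_c)\Psi(-k)+H^{(2)}_\ell(kr_c)\Psi(k),$$
where $\Psi$ is continuous at $0$ and $\Psi'(p)=M(|p|)\Psi/(2\nu^{3/2})$. Its first component obeys
$$f''+\frac{F(|p|)}{4\nu^3}f=0,\qquad -\infty<p<\infty.\tag{24}$$
This is a local problem of over-reflection by a shear flow, a mechanism long known in hydrodynamics [16].

Let $f$ be the solution with purely positive norm as $p\to+\infty$. Then $\bar f(-p)$ has purely positive norm as $p\to-\infty$, with the same normalisation. Write $\bar f(-p)=\alpha f+\alpha'\bar f$. Taking Wronskians at $p=0$ gives $|\alpha|^2=1+\mathcal G$, where
$$\mathcal G=|\alpha'|^2=\left[\frac{{\rm Re}\,\bar ff'}{{\rm Im}\,\bar ff'}\right]^2_{p=0}.\tag{25}$$
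Rescaling $p$ shows that $\mathcal G$ depends only on $\nu h$. Appendix C proves that it is positive at every depth.

In deep water $f={\rm Bi}(-x)-i\,{\rm Ai}(-x)$ for $p>0$, with $x=p/(4^{1/3}\nu)$. Since ${\rm Bi}(0)=\sqrt3\,{\rm Ai}(0)$ and ${\rm Bi}'(0)=-\sqrt3\,{\rm Ai}'(0)$, the ratio $f'(0)/f(0)$ is a real multiple of $e^{i\pi/3}$. Hence $\mathcal G=\cot^2(\pi/3)=1/3$.

### B. Adiabatic propagation

Set $b_\pm=\beta+k^2/[2(\omega\mp\Omega)]$. Wherever $|b_\pm|>\mu$, define $\tanh2\gamma_\pm=\mu/b_\pm$ and
$$X_\pm=U_\pm\cosh\gamma_\pm+iV_\pm\sinh\gamma_\pm,\qquad Y_\pm=V_\pm\cosh\gamma_\pm-iU_\pm\sinh\gamma_\pm.\tag{26}$$
For $z=(U_\pm,V_\pm)$, Eq. (9) becomes $\dot z=(i\,{\rm diag}\,\kappa_j+E)z$. The real frequencies $\kappa_j$ are $\mu\coth\gamma_\pm-\beta$ for $U_\pm$ and $\mu\tanh\gamma_\pm-\beta$ for $V_\pm$. The matrix $E$ is off-diagonal and is built from $\dot\gamma_\pm$, $\dot\Omega/\Omega$ and $\gamma_+-\gamma_-$.

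The substitution $z\to(1+T)z$, with $T_{jl}=iE_{jl}/(\kappa_j-\kappa_l)$, removes $E$. It leaves a remainder of size $|\dot T|+|E||T|$.

Choose fixed multiples $k_1<k_2$ of $k_0$ such that $b_+<-2\mu$ on $(k_0,k_1]$ and on $[k_2,\infty)$.

On $[K,k_1]$, both $E$ and $\dot E$ are bounded. For $k\ll k_0$, a $U$ and a $V$ frequency differ by about $2kr_c$. The two $U$ frequencies, and likewise the two $V$ frequencies, differ by about $kr_c\Omega/\omega\sim k^{3/2}$. For $k\sim k_0$ all the differences are at least of order $\beta\sim k^{3/2}$.

Thus $T$ and $\dot T$ are $O(k^{-3/2})$, and each modulus is conserved to accuracy $O(K^{-3/2})$. The one exception is at $k_0$, where $\gamma_+=0$ and $|U_+|$ jumps from $|c_<|$ to $|c_>|$.

On $[k_2,\infty)$ we remove only the couplings that involve $U_\pm$. The remainder is $O(\beta^{-1}(k_0/k)^{3/2})$, while $V_\pm$ grow at most as $(k/k_0)^{1/4}$. The condition $d_\pm=0$ therefore gives $U_\pm(k_2)=O(\beta^{-1})|V(k_2)|$.

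### C. The light-ring barrier

It remains to cross $[k_1,k_2]$. An eigenvalue $\zeta$ of either uncoupled branch of Eq. (9) obeys
$$(\zeta+i\beta)(\zeta+i\beta-2ib_\pm)=\mu^2,$$
and so determines $b_\pm$. Since $b_--b_+$ is of order $\beta$ here, the two branches are separated by a gap of that order. A transformation $1+O(1/\beta)$ decouples them, and also decouples $U_-$ from $V_-$, with remainder $O(1/\beta)$.

On the positive branch, define $u=(X_+-iY_+)\exp[-i\int(b_+-\beta)\,dk/k]$ and $d\xi=(\mu-b_+)\,dk/(\beta k)$. Then
$$\frac{d^2u}{d\xi^2}=\beta^2\,\frac{\mu+b_+}{\mu-b_+}\,u.\tag{27}$$
Up to exponentially small depth corrections, $b_+=\beta-\Omega^4/[2(\Omega-\omega)]$. The potential therefore has a single non-degenerate maximum, at $\Omega=4\omega/3$.

For such a barrier, parabolic cylinder functions approximate the solutions as $\beta\to\infty$, uniformly in the barrier height [18]. The reflection probability is $\rho=(1+e^{-2S})^{-1}+o(1)$. Here $S=\int\sqrt{\mu^2-b_+^2}\,dk/k$ is taken between the turning points and is continued to negative values when they are complex.

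The same approximations bound the Green matrix of the first-order system by $O(\beta^{1/2})$. The neglected remainder therefore contributes $O(\beta^{-1/2})$.

At the maximum,
$$\mu+b_+=(\mu+\beta)\left(1-\omega^3/\omega_{\rm LR}^3\right),\qquad \ddot b_+=-\tfrac{128}{9}\omega^3.$$
Near $\omega_{\rm LR}$ we have $S\simeq\pi(\mu+b_+)\sqrt{\mu/|\ddot b_+|}$, and elsewhere $|S|\to\infty$. Hence
$$\rho=\frac1{1+e^{2\pi(\omega-\omega_{\rm LR})/\Lambda}}+o(1),\qquad\Lambda=\frac{\omega_{\rm LR}}{\sqrt6\,\beta}.\tag{28}$$
A saddle-point factor of this kind was used for counter-rotating modes in Ref. [8].

### D. Reflection coefficient

We can now follow the solution through the three ranges.

The amplitude $U_-$ is negligible at $k_2$, and hence at $K$, while $|U_+(K)|\simeq|c_<|$. Up to phases and a common factor, $U_\pm(K)$ and $V_\pm(K)$ equal $\Psi_\pm(-K)$ and $\Psi_\pm(K)$. The corotation layer therefore produces
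$$|V_+|^2\simeq(1+\mathcal G)|c_<|^2,\qquad |V_-|^2\simeq\mathcal G|c_<|^2.$$
Finally the barrier returns $|c_>|^2\simeq\rho|V_+|^2$.

Each relation holds up to $o(1)+O(K^{-3/2})$, relative to the largest amplitude. Together they bound all the amplitudes by a multiple of $|c_<|$. The scattering solution is therefore unique, and so exists, for large $\beta$. Taking $K\to\infty$ after $\beta$,
$$\boxed{\;|\mathcal R|^2=\frac{1+\mathcal G(\nu h)}{1+e^{2\pi(\omega-\omega_{\rm LR})/\Lambda}}+o(1),\qquad \mathcal G(\infty)=\frac13.\;}\tag{29}$$
Amplification ends at
$$\omega=\omega_{\rm LR}+\frac{\Lambda}{2\pi}\left[\ln\mathcal G(3h/4)+o(1)\right].\tag{30}$$

In deep water this threshold lies $\Lambda\ln3/(2\pi)$ below $\omega_{\rm LR}$, and $|\mathcal R|^2\to2/3$ at the light ring itself. Since $\omega_\star\gg\omega_{\rm LR}$ in this limit, Eq. (1) gives the correct leading bandwidth for every $m$. It fails to guarantee amplification in a narrow window below $\omega_{\rm LR}$.

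## VIII. Conclusion

The dispersive wave equation on a draining vortex is equivalent to a fourth-order ordinary differential system, and Eq. (15) is the exact replacement for the WKB condition (1). It shows that deep-water superradiance needs no minimum circulation. The band edge grows linearly with $C$ for slow rotation and as $C^{1/3}$ for rapid rotation.

The rapid-rotation plateau corresponds to an amplitude increase of $2/\sqrt3-1\approx15.5\%$, independent of $m$. This is comparable to the $14\pm8\%$ measured in Ref. [5] at $C/D\approx16$. We do not claim a quantitative explanation of that experiment. Corrections at finite $C$ have not been evaluated, and the model omits viscosity, surface tension, vorticity and the depression of the free surface.

Some questions remain within the model itself. At intermediate $C$ the threshold is determined by $N=0$, but we have no closed form for it. We have also not proved that the amplified frequencies always form a single interval, or that $\Delta\neq0$ for all parameters.

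## Appendix A: Zero-frequency solutions

Put $\omega=0$ in Eq. (16) and let $x=k^3/9$. Substituting power series gives
$$\begin{aligned}
Y_{v1}&=k^\ell\,{}_2F_3\big(a,a+\tfrac23;\tfrac23,2\lambda+\tfrac23,2\lambda+1;-x\big),\\
Y_{v2}&=-\frac{3a\,k^{\ell+2}}{4(\ell+1)}\,{}_2F_3\big(a+\tfrac23,a+1;\tfrac53,2\lambda+\tfrac53,2\lambda+1;-x\big),\\
Y_{w1}&=\frac{3a\,k^{\ell+1}}{2\ell+1}\,{}_2F_3\big(a+\tfrac13,a+1;\tfrac43,2\lambda+\tfrac43,2\lambda+1;-x\big),\\
Y_{w2}&=k^\ell\,{}_2F_3\big(a,a+\tfrac13;\tfrac13,2\lambda+\tfrac13,2\lambda+1;-x\big).
\end{aligned}$$

As $x\to+\infty$, the function ${}_2F_3(a_1,a_2;b_1,b_2,b_3;-x)$ is the sum of oscillating terms and two algebraic series [19]. One series begins with
$$\frac{\Gamma(a_2-a_1)}{\Gamma(a_2)}\prod_j\frac{\Gamma(b_j)}{\Gamma(b_j-a_1)}\;x^{-a_1},$$
and the other follows from $a_1\leftrightarrow a_2$. In each of the four functions, the displayed term supplies the coefficient of $k^{-i\beta}$.

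Write $g_j=\Gamma(a+j/3)$ and $s_j=\sin\pi(a+j/3)$, and set
$$L_j=\frac{9^a\,\Gamma(2\lambda+1)\,\Gamma(j/3)\,\Gamma(2\lambda+j/3)}{\pi\,\Gamma(\bar a+1)}.$$
Using $2\lambda-a=\bar a$ and the reflection formula,
$$Y_v^\infty=L_2\begin{pmatrix}\Gamma(\frac23)\,g_1s_1/|g_2|^2\\-3^{1/3}\Gamma(\frac13)\,s_0/\bar g_1\end{pmatrix},\qquad Y_w^\infty=L_1\begin{pmatrix}3^{-1/3}\Gamma(\frac23)\,s_0/\bar g_2\\ \Gamma(\frac13)\,g_2s_2/|g_1|^2\end{pmatrix}.$$
We now apply the identities
$$\Gamma(\tfrac13)\Gamma(\tfrac23)=\frac{2\pi}{\sqrt3},\qquad s_1s_2+s_0^2=\frac34,\qquad {\rm Im}(\bar s_1s_0)=\frac{\sqrt3}{4}\sinh\frac{2\pi\beta}3.$$
They give
$$\Delta_0=\frac{\sqrt3\,\pi L_1L_2}{2\,\bar g_1\bar g_2},\qquad N_0=\frac{3^{1/3}\pi|L_2|^2}{|g_2|^2}\sinh\frac{2\pi\beta}3.\tag{A1}$$
All the gamma functions here have arguments with positive real part, so $\Delta_0\ne0$. Substitution into Eq. (17) yields Eq. (18).

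## Appendix B: First order in the frequency

Set $\beta=0$. In this appendix $Y_v$, $Y_w$ and $d^{v,w}_\pm$ refer to the real solutions of Appendix A. To first order in $\omega$, the solution $v$ becomes $Y_v+i\omega Z$, with short-wave amplitudes $d^v_\pm+i\omega\delta_\pm$. We find $\delta_\pm$ by evaluating $Z_1/Y_{w1}$ in two ways.

The function $Z$ is real, with $Z\simeq k^\ell(0,1)$ at the origin. Equation (16) gives
$$\ddot Z_1-\ell^2Z_1=k(\dot Z_2-\dot Y_{v1}),\qquad \ddot Z_2-\ell^2Z_2=-k^2\dot Z_1-(\ddot Y_{v1}-\ell^2Y_{v1}).$$
The ratio of the $n$th series coefficients of $Y_{v1}$ and $Y_{w2}$ is $t_n/t_0$, with $t_n$ as in Eq. (21).

Let the $n$th term of $Z_2$ be $\sigma_n$ times that of $Y_{w2}$, and let the $n$th term of $Z_1$ be $\tilde\sigma_n$ times that of $Y_{w1}$. The two equations become
$$\tilde\sigma_n=\sigma_n-t_n/t_0,\qquad \sigma_{n+1}=\tilde\sigma_n-t_{n+1}/t_0,\qquad\sigma_0=1.$$
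Therefore
$$\tilde\sigma_n=-\frac2{t_0}\sum_{j=1}^nt_j=\frac{2\Sigma_\ell-3n^{2/3}}{t_0}+o(1).$$

On the ray $\arg k=\pi/3$, all terms of $Y_{w1}$ have the same phase. Thus $Z_1/Y_{w1}$ is an average of $\tilde\sigma_n$ with positive weights. It also follows that $Y_{w1}$ grows faster than any power on this ray.

The expansions of Sec. V B hold in the sector $|\arg k-\pi/6|\le\pi/4$, which contains both the ray and the real axis. On the ray only the solution with $e^{i\Theta_+}$ grows exponentially. Hence $d^w_+\neq0$, and asymptotically
$$|Y_{w1}|\propto|k|^{-7/4}\exp\big(\tfrac23|k|^{3/2}\big).$$

Taking two logarithmic derivatives shows that $n$ has mean $\bar n=|k|^{3/2}/3+O(1)$ and variance $O(\bar n)$. The function $n^{2/3}$ differs from its tangent at $\bar n$ by $O(\bar n^{-4/3}(n-\bar n)^2)$, so its average is $3^{-2/3}|k|+o(1)$. Thus
$$\frac{Z_1}{Y_{w1}}=\frac{2\Sigma_\ell-3^{1/3}|k|}{t_0}+o(1).$$

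Alternatively, we can differentiate the expansions of Sec. V B with respect to $\omega$. Since $\partial_\omega\Theta_+=-k$ at $\omega=0$, this gives
$$\frac{Z_1}{Y_{w1}}=\frac{\delta_+-k\,d^v_+}{d^w_+}+o(1).$$
Comparing constant terms, $\delta_+=(2\Sigma_\ell/t_0)\,d_+^w$. Because $Z$ and $Y_w$ are real, complex conjugation gives $\delta_-=(2\Sigma_\ell/t_0)\,d_-^w$.

To first order, $v$ therefore has the same short-wave amplitudes as the zero-frequency regular solution $Y_v+2i\omega(\Sigma_\ell/t_0)Y_w$. The current of that solution vanishes, so its value of $|d_+|^2-|d_-|^2$ equals $\langle Y^\infty,Y^\infty\rangle$. It follows that
$$N_1(0)=-\frac{4\Sigma_\ell}{t_0}\,\Delta_0(0).$$
Finally $t_0=L_1g_2/(L_2g_1)$. Equation (A1) then gives $-N_1(0)/N_0'(0)=3^{7/6}\Sigma_\ell/\pi$, which establishes Eq. (20).

## Appendix C: Positivity of the gain at finite depth

By Eq. (25), we must show that $q={\rm Re}\,\bar ff'$ does not vanish at $p=0$. For $p>0$ set $\varpi=\Omega(p)/(2\nu^{3/2})$ and
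$$\mathcal E=\frac{|f'|^2+\varpi^2|f|^2}{\varpi}+\frac{\varpi'}{\varpi^2}\,q.$$
Equation (24) implies $\mathcal E'=(\varpi'/\varpi^2)'q$. The group velocity of gravity waves is positive and decreasing, so $(\varpi'/\varpi^2)'<0$.

At large $p$ the Airy asymptotics apply. They show that $q<0$ there, and that $\mathcal E$ tends to the constant $2|{\rm Im}\,\bar ff'|$.

Suppose $q$ had a largest zero $p_1>0$. Then $\mathcal E$ would increase strictly beyond $p_1$. But $\mathcal E(p_1)\ge2|ff'|\ge\mathcal E(\infty)$, a contradiction. Thus $q<0$ for all $p>0$. Since $q'(0)=|f'(0)|^2>0$, we must also have $q(0)<0$, and so $\mathcal G>0$.

## References

1. R. Schützhold and W. G. Unruh, Phys. Rev. D **66**, 044019 (2002).
2. S. Basak and P. Majumdar, Class. Quantum Grav. **20**, 3907 (2003).
3. A. A. Starobinskii, Sov. Phys. JETP **37**, 28 (1973).
4. S. Churilov and Y. Stepanyants, Phys. Rev. Fluids **4**, 034704 (2019).
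5. T. Torres, S. Patrick, A. Coutant, M. Richartz, E. W. Tedford and S. Weinfurtner, Nature Phys. **13**, 833 (2017).
6. S. Patrick and S. Weinfurtner, *Superradiance in dispersive black hole analogues*, arXiv:2007.03769.
7. T. Torres, A. Coutant, S. Dolan and S. Weinfurtner, J. Fluid Mech. **857**, 291 (2018).
8. T. Torres, *Estimate of the superradiance spectrum in dispersive media*, arXiv:2003.02230.
9. S. Patrick, *Rotational superradiance with Bogoliubov dispersion*, arXiv:2011.04620.
10. S. Patrick and T. Torres, *A primer on the analogue black hole bomb with capillary-gravity waves*, arXiv:2406.05910.
11. P. Švančara *et al.*, *End state of the experimental black-hole bomb*, arXiv:2609.05595.
12. M. Richartz, A. Prain, S. Weinfurtner and S. Liberati, Class. Quantum Grav. **30**, 085009 (2013).
13. R. Brout, S. Massar, R. Parentani and Ph. Spindel, Phys. Rev. D **52**, 4559 (1995).
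14. T. G. Philbin, *An exact solution for the Hawking effect in a dispersive fluid*, arXiv:1607.03743.
15. T. Damour and R. Ruffini, Phys. Rev. D **14**, 332 (1976).
16. Yu. A. Stepanyants and A. L. Fabrikant, Usp. Fiz. Nauk **159**, 83 (1989).
17. Y. Sibuya, Funkcial. Ekvac. **4**, 29 (1962); W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Interscience, 1965).
18. E. C. Kemble, Phys. Rev. **48**, 549 (1935); F. W. J. Olver, Phil. Trans. R. Soc. A **278**, 137 (1975).
19. *NIST Digital Library of Mathematical Functions*, §16.11.
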